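\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.5cm]{geometry}
\numberwithin{equation}{section}
\newtheorem{thrm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newcommand{\Fo}{\mathring{F}}
\newcommand{\Cu}{\mathsf{C}}
\newcommand{\Uu}{\mathsf{U}}
\newcommand{\Sp}{\mathsf{S}}
\newcommand{\Ef}{\mathsf{E}}
\newcommand{\Bf}{\mathsf{B}}
\newcommand{\Lie}{\mathcal{L}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}

\begin{document}

\title{\bf Gauge-invariant conformal charges in linearized gravity
from the dual potential of the Fierz tensor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
T\'oth recently constructed currents of linearized gravity for all conformal
Killing vectors, the special conformal ones being conserved in generalized
harmonic gauges. Here the gauge condition is removed by adding an explicit
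Lorentz covariant term that is quadratic in the linearized metric and in the
dual potential of the Fierz tensor, and contains no derivatives. The fifteen
resulting charges are gauge invariant, they generate the conformal
transformations of the Weyl tensor, and their Poisson brackets form
$so(4,2)$. The added term is essential. Without it, the special conformal
charge in the time direction takes every value in a half-line or in the whole
real line on each gauge orbit, and even in transverse traceless gauge it
misses the generator by a positive amount, which is computed exactly. No
density that is local in the metric alone yields the generator, even in that
gauge. The construction is extended to massless fields of every integer spin
$s\ge2$, for which a single dual potential still suffices.
\end{abstract}

\section{Introduction}
\label{sec.intr}

Photons and gravitons carry massless representations of the Poincar\'e group,
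and both representations extend to the conformal group \cite{MT}. For the
electromagnetic field, the fifteen generators are integrals of local,
gauge-invariant densities \cite{BH}. For the linearized gravitational field
$h_{ab}$ there is a difficulty. The field equation of the Weyl tensor is
conformally invariant \cite{Pen}, but special conformal transformations are
not symmetries of the action \cite{BBG,FHH}.

T\'oth \cite{Toth} has recently approached this difficulty by gauge fixing.
Let
\begin{equation}
\label{eq.f}
f^a=e^a+\omega^{ab}x_b+\beta x^a+2x^ac^bx_b-c^ax_bx^b
\end{equation}
be a conformal Killing vector. In terms of the Fierz tensor $F_{abc}$ and of
$\Fo_{abc}=\partial_{[a}h_{b]c}$ (see Section \ref{sec.lg}), put
\begin{equation}
\label{eq.Jlg}
J_{\rm lg}^c=T_{\rm lg}^{cd}f_d+F^{ca[d}h_a{}^{e]}\partial_{[d}f_{e]},\qquad
T_{\rm lg}^{cd}=2F^{cab}\Fo^d{}_{ab}-\tfrac12\eta^{cd}F^{eab}\Fo_{eab}.
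\end{equation}
It is shown in \cite{Toth} that for $c^a=0$ this current is conserved in any
gauge and has gauge-invariant charges. For $c^a\neq0$, the current
\begin{equation}
\label{eq.Jchi}
J_\chi^c=J_{\rm lg}^c-2(\chi-1)\Bigl(hh^{cd}-\frac\chi2h^2\eta^{cd}\Bigr)c_d
\end{equation}
is shown to be conserved in the generalized harmonic gauge
\begin{equation}
\label{eq.ghg}
\partial_a(h^{ab}-\chi\eta^{ab}h)=0.
\end{equation}
A $16$-parameter family of currents with the same charges is also given.
Three questions are left open there: whether the gauge condition can be
dropped, whether the special conformal charges are gauge invariant, and
whether they generate the conformal algebra.

The present paper answers these questions. The vacuum field equations state
that the Hodge dual of the Fierz tensor has a potential,
$\tilde F_{abc}=\partial_{[a}k_{b]c}$. The tensor $k_{ab}$ is in general not
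symmetric. The main result is that the current
\begin{equation}
\label{eq.J}
J^c=J_{\rm lg}^c+\Theta^{cd}c_d,
\end{equation}
where
\begin{align}
\label{eq.Theta}
\Theta^{cd}&=\epsilon^{cabd}h_{ae}k_b{}^e-\epsilon^{cabe}h_a{}^dk_{be}
-\tfrac12N^{cd}[h]-\tfrac12N^{cd}[k],\\
\label{eq.N}
N^{cd}[X]&=\eta^{cd}(X^2-X^{ab}X_{ba})-2XX^{dc}+2X^{da}X_a{}^c,
\qquad X=X_a{}^a,
\end{align}
has the following properties:
\begin{itemize}
\setlength\itemsep{0em}
\item[(a)] it is conserved for every $f^a$, with no gauge condition on
$h_{ab}$ or $k_{ab}$ (Theorem \ref{th.cons}),
\item[(b)] it is Lorentz covariant, contains at most first derivatives, and
equals $J_{\rm lg}^c$ for Poincar\'e transformations and dilatations,
\item[(c)] its charges are gauge invariant, generate the conformal
transformations of the Weyl tensor, and close on $so(4,2)$
(Theorem \ref{th.alg}).
\end{itemize}
The charges of $J^c_\chi$ do not have property (c). Theorem \ref{th.gap}
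determines the exact range of the charge in the time direction over a gauge
orbit. Theorem \ref{th.nogo} shows that no other current local in $h_{ab}$
repairs this, even in transverse traceless (TT) gauge, so the price paid in
(\ref{eq.J}) cannot be avoided. Theorem \ref{th.hs} extends (a) and (c) to
all integer spins $s\ge2$.

Several earlier results are close to these. Barnich, Bekaert and Grigoriev
\cite{BBG} used Killing tensors to prove that special conformal
transformations do not act locally on Fronsdal fields with $s\ge2$. Their
theorem concerns the theory without gauge fixing, so it does not cover
currents such as $J_\chi^c$. The obstruction found in Theorem \ref{th.nogo} is
of the same kind as theirs.

Flores \cite{Flores} constructed a nonlocal conformal action on the Fronsdal
phase space, and the existence of such an action is not claimed as new here.
He works with Penrose's potential \cite{EPW}, from which a gauge field is
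obtained by $s-1$ differentiations. The currents below use only a potential of
the same dimension as the gauge field, and they apply in every gauge.
Vasiliev \cite{Vas07} realized $su(2,2)$ on doubled one-form gauge fields in
anti-de Sitter space, a realization that degenerates in the flat limit.
Smirnov and Vasiliev \cite{SV} built gauge non-invariant currents with
invariant charges for the Poincar\'e group and its higher-spin extensions.
Section \ref{sec.hs} borrows the use of twistor-valued one-forms from
\cite{Vas07}, and its energy-momentum term is of the type found in \cite{SV}.

The dual potential itself is not new either. It is the non-symmetric form of
the dual graviton \cite{West,BCH}. Its TT version has been used to obtain
conservation laws for helicity and spin \cite{Barnett,AAB}, and a duality of
the Fierz tensor is studied in \cite{TG}. The corresponding use of a second
potential in electrodynamics is analyzed in \cite{AT}.

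\subsection*{Organization of the paper}

Section \ref{sec.lg} introduces the dual potential and the phase space.
Conservation of $J^c$ is proved in Section \ref{sec.cons}, and its charges are
studied in Section \ref{sec.charges}. Section \ref{sec.local} deals with
currents that are local in $h_{ab}$, and Section \ref{sec.hs} with higher
spins. Section \ref{sec.sum} is a summary. Two lemmas on the curl operator are
proved in Appendix \ref{sec.app}.

\subsection*{Notation and conventions}

The conventions for spacetime tensors are those of \cite{Toth}:
$\eta_{ab}={\rm diag}(1,-1,-1,-1)$, $\epsilon^{0123}=1$, $h=h_a{}^a$, and
$\tilde X^{ab\dots}=\frac12\epsilon^{abcd}X_{cd}{}^{\dots}$, so that
$\tilde{\tilde X}=-X$. Brackets on indices have unit weight. In
three-dimensional formulae, $i,j,\dots$ label covariant spatial components and
are summed with $\delta_{ij}$. There $\varepsilon_{123}=1$, $r^2=x^ix^i$,
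$\Delta=\partial_i\partial_i$, and a dot stands for $\partial_t$. Integrals are
over a slice of constant $t$, with $d^3x$ omitted. The special conformal
generator with $c^a=(1,0,0,0)$ is denoted by
\begin{equation}
\label{eq.zeta}
\zeta=(t^2+r^2)\,\partial_t+2t\,x^i\partial_i .
\end{equation}

\section{Linearized gravity and the dual potential}
\label{sec.lg}

\subsection{The Fierz tensor and its potentials}

The Fierz tensor is
\begin{equation}
\label{eq.F}
F_{abc}=\Fo_{abc}+F_{[a}\eta_{b]c},\qquad
F_a=F_{ab}{}^b=\partial_bh^b{}_a-\partial_ah=-2\Fo_{ab}{}^b .
\end{equation}
It satisfies $F_{[abc]}=0$. The Lagrangian density
$L_1=\frac12F^{abc}\Fo_{abc}$ gives the vacuum equations
$\partial_aF^{abc}=0$ \cite{TG}. The algebraic identities
\begin{gather}
\label{eq.alg1}
\tilde F_{ab}{}^b=0,\qquad
\tilde{\Fo}{}^{abc}=\tilde F^{abc}+\tfrac12\epsilon^{abcd}F_d,\\
\label{eq.alg2}
\tilde F^{abc}+\tilde F^{bca}+\tilde F^{cab}=-\epsilon^{abcd}F_d
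\end{gather}
will be needed. The first is $F_{[abc]}=0$ and the second is the dual of
(\ref{eq.F}). Both sides of the third are totally antisymmetric, and both give
$6F_e$ when contracted with $\epsilon_{abce}$.

The field equations say that $\tilde F_{abc}$ is a closed $2$-form for each
value of $c$. On Minkowski space, or on any domain with vanishing second de
Rham cohomology, there is therefore a \emph{dual potential} $k_{ab}$ with
\begin{equation}
\label{eq.k}
\tilde F_{abc}=\partial_{[a}k_{b]c},\qquad\text{that is,}\qquad
F^{ab}{}_c=-\tfrac12\epsilon^{abde}\partial_dk_{ec}.
\end{equation}
Taking the trace gives
\begin{equation}
\label{eq.trk}
F^a=-\tfrac12\epsilon^{abcd}\partial_bk_{cd}.
\end{equation}
The system (\ref{eq.k}) is invariant under the gauge transformations
\begin{equation}
\label{eq.gauge}
h_{ab}\to h_{ab}+2\partial_{(a}\phi_{b)},\qquad
k_{ab}\to k_{ab}-\tilde\Phi_{ab}+\partial_a\psi_b,\qquad
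\Phi_{ab}=2\partial_{[a}\phi_{b]},
\end{equation}
with arbitrary $\phi_a$ and $\psi_a$. Indeed, $F_a$ changes by
$\partial^b\Phi_{ba}$, and both sides of the second equation in (\ref{eq.k})
change by
$\frac12\partial_c\Phi^{ab}+\partial_d\Phi^{d[a}\delta^{b]}_c$.

\subsection{Admissible fields and the phase space}

Charges require fall-off conditions. Let $\mathcal S_0$ be the space of
Schwartz functions on $\mathbb R^3$ whose Fourier transforms vanish to all
orders at the origin. A field is called \emph{admissible} if its components
are smooth functions of $t$ with values in $\mathcal S_0$. This class is
preserved by $\partial_a$, by multiplication with $x^a$, and by $\Delta^{-1}$,
and the Cauchy problem for the wave equation can be solved in it. Whenever
charges are discussed, fields and gauge parameters are admissible.

The phase space is the space of solutions modulo gauge transformations. Each
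class contains exactly one TT solution, for which
$h_{0a}=h_{ii}=\partial_ih_{ij}=0$ and $\Box h_{ij}=0$. (The standard
construction \cite{FH} uses only derivatives and $\Delta^{-1}$.) Let $\Cu$ be
the symmetrized curl. On TT tensors $\Cu^2=-\Delta$, so $\Cu$ is invertible.
A TT solution has the TT dual potential $k=\Cu^{-1}\dot h$, since for TT fields
(\ref{eq.k}) reads $\dot h=\Cu k$, $\dot k=-\Cu h$. With
\begin{equation}
\label{eq.Z}
Z_{ij}=h_{ij}+ik_{ij}\qquad\text{these equations become}\qquad \dot Z=-i\Cu Z.
\end{equation}
By (\ref{eq.gauge}), every admissible solution has an admissible dual
potential. Two of them differ by a closed one-form, hence by
$\partial_a\psi_b$ with admissible $\psi_b$.

The symplectic form of $L_1$ comes from the conserved current
$F^{cab}[h]h'_{ab}-F^{cab}[h']h_{ab}$. In TT gauge it is
\begin{equation}
\label{eq.Om}
\Omega(h,h')=\tfrac12\int(\dot h_{ij}h'_{ij}-\dot h'_{ij}h_{ij})
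=-\tfrac12\,{\rm Im}\,(Z,\Cu Z'),\qquad (Z,Z')=\int\bar Z_{ij}Z'_{ij}.
\end{equation}

The Weyl tensor of a solution obeys $\partial^aW_{abcd}=0$, and this equation
is preserved by
\begin{equation}
\label{eq.dW}
\delta_fW_{abcd}=\Lie_fW_{abcd}-\tfrac14(\partial_ef^e)W_{abcd}
\end{equation}
for every conformal Killing vector \cite{Pen}. The self-dual part of
$W_{abcd}$ has components proportional to $\Cu^2Z$, so the admissible solutions
of this equation correspond bijectively to the points of the phase space.
Thus (\ref{eq.dW}) defines linear maps $\delta_f$ of the phase space, with
$[\delta_f,\delta_g]=\delta_{[f,g]}$. For a Killing vector $g$, the map
$\delta_g$ is induced by $\Lie_gh_{ab}$.

\section{The conformal current without gauge fixing}
\label{sec.cons}

\begin{thrm}[Conservation in an arbitrary gauge]
\label{th.cons}
If $h_{ab}$ and $k_{ab}$ satisfy (\ref{eq.k}) on an open set, then
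\begin{equation}
\label{eq.divs}
\partial_cJ^c_{\rm lg}=2F_ah^{ad}c_d,\qquad
\partial_c\Theta^{cd}=-2F_ah^{ad}.
\end{equation}
Hence $\partial_cJ^c=0$ for every conformal Killing vector.
\end{thrm}

\begin{proof}
The conservation of $J^c_{\rm lg}$ for $c^a=0$ \cite{Toth} amounts to the
relations $\partial_cT^{cd}_{\rm lg}=0$, $\eta_{cd}T^{cd}_{\rm lg}=0$ and
$\partial_c(F^{ca[d}h_a{}^{e]})=-T_{\rm lg}^{[de]}$. For general $f^a$, only
the term with two derivatives of $f^a$ is therefore left in
$\partial_cJ_{\rm lg}^c$. Since
$\partial_c\partial_{[d}f_{e]}=2(\eta_{ce}c_d-\eta_{cd}c_e)$,
\[
\partial_cJ_{\rm lg}^c=2F^{cad}h_a{}^e(\eta_{ce}c_d-\eta_{cd}c_e)
=2F_ah^{ae}c_e .
\]

For the second equation, introduce the vectors
\begin{gather*}
u_1^d=\tilde F^{bed}k_{be},\qquad u_2^d=\tilde F^{bde}k_{be},\qquad
u_3^d=\tilde F^{edb}k_{be},\\
v^d=\epsilon^{bedf}k_{be}F_f,\qquad w^d=F^{ade}h_{ae}.
\end{gather*}
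Contracting (\ref{eq.alg2}) with the dual potential gives
\begin{equation}
\label{eq.cyc}
u_1^d-u_2^d+u_3^d+v^d=0.
\end{equation}
By (\ref{eq.alg1}), (\ref{eq.k}) and (\ref{eq.trk}),
\begin{align}
\label{eq.d1}
\partial_c(\epsilon^{cabd}h_{ae}k_b{}^e)
&=2\tilde{\Fo}{}^{bde}k_{be}+2F^{ade}h_{ae}=2u_2^d-v^d+2w^d,\\
\label{eq.d2}
\partial_c(\epsilon^{cabe}h_a{}^dk_{be})
&=2\tilde{\Fo}{}^{bed}k_{be}+2F_ah^{ad}=2u_1^d+v^d+2F_ah^{ad}.
\end{align}
For any tensor $X_{ab}$, with $Y_{abc}=\partial_{[a}X_{b]c}$ and
$Y_a=Y_{ab}{}^b$, differentiation of (\ref{eq.N}) yields
\[
\partial_cN^{cd}[X]=4\bigl(Y^{adb}X_{ba}+XY^d-X^{da}Y_a\bigr).
\]
For $X_{ab}=h_{ab}$ one has $Y_{abc}=\Fo_{abc}$ and $Y_a=-\frac12F_a$. For
$X_{ab}=k_{ab}$ one has $Y_{abc}=\tilde F_{abc}$ and $Y_a=0$. Thus
\begin{equation}
\label{eq.d3}
\partial_cN^{cd}[h]=4w^d,\qquad \partial_cN^{cd}[k]=4u_3^d.
\end{equation}
Inserting (\ref{eq.d1})--(\ref{eq.d3}) into the divergence of
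(\ref{eq.Theta}), we obtain
\[
\partial_c\Theta^{cd}=-2F_ah^{ad}-2(u_1^d-u_2^d+u_3^d+v^d),
\]
and the bracket vanishes by (\ref{eq.cyc}).
\end{proof}

In the terminology of \cite{Toth}, $\Theta^{cd}$ is the `fully intrinsic' part
of the special conformal tensor. The other members of the $16$-parameter family
of that paper differ from $J^c_\chi$ by trivially conserved currents, so
$\Theta^{cd}$ can replace the $\chi$-dependent term in all of them.

In the gauge $F_a=0$, the two terms of (\ref{eq.J}) are conserved separately.
Conservation in that gauge alone therefore cannot detect $\Theta^{cd}$. It is
conservation in all gauges that fixes its coefficient.

For later use we record that
\begin{equation}
\label{eq.Th00}
\Theta^{00}=\tfrac12\bigl(h_{ij}h_{ij}-h_{ii}h_{jj}\bigr)
+\tfrac12\bigl(k_{ij}k_{ji}-k_{ii}k_{jj}\bigr)-\varepsilon_{ijl}h_{0i}k_{jl}.
\end{equation}

\section{The conformal charges}
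\label{sec.charges}

Let $Q_f=\int J^0$. The symmetric bilinear form belonging to this quadratic
functional is written as $Q_f(h,h')$.

\begin{thrm}[Gauge invariance and algebra of the charges]
\label{th.alg}
For admissible solutions the following statements hold.
\begin{itemize}
\setlength\itemsep{0em}
\item[(i)] $Q_f$ is independent of $t$, of the gauge of $h_{ab}$, and of the
choice of $k_{ab}$.
\item[(ii)] $Q_f$ is the Hamiltonian function of $\delta_f$, and
$\{Q_f,Q_g\}=Q_{[f,g]}$ for all conformal Killing vectors $f$ and $g$.
\item[(iii)] In terms of the TT representative at $t=0$,
\begin{equation}
\label{eq.Qz}
Q_\zeta=\tfrac14\int\bigl(r^2|\Cu Z|^2+2|Z|^2\bigr).
\end{equation}
In particular, $Q_\zeta>0$ unless $h_{ab}$ is pure gauge.
\end{itemize}
\end{thrm}

\begin{proof}
(i) Independence of $t$ follows from Theorem \ref{th.cons}. Given $\phi_a$ and
$\psi_a$, multiply them by a smooth function of $t$ that is $0$ for $t\le0$ and
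$1$ for $t\ge1$, and apply (\ref{eq.gauge}) with these new parameters. The
result is a solution of (\ref{eq.k}). It agrees with the original one at early
times and with the fully transformed one at late times. Its charge is
conserved, so the original and the transformed charges are equal. The same
argument shows that $\Omega$ is gauge invariant.

(iii) By (i), we may use TT gauge. There $F_{0ij}=\frac12\dot h_{ij}$,
$F_{ijl}=\frac12\varepsilon_{ijm}(\Cu h)_{ml}$ and $F_{ab0}=0$, which gives
$T_{\rm lg}^{00}=\frac14|\Cu Z|^2$. The second term of $J^0_{\rm lg}$ involves
only $\partial_{[i}\zeta_{j]}$, which is zero. Finally,
$\Theta^{00}=\frac12|Z|^2$ by (\ref{eq.Th00}).

(ii) We prove that
\begin{equation}
\label{eq.ham}
2Q_f(h,h')=\Omega(h,\delta_fh')
\end{equation}
for all $f$, beginning with $f=\zeta$. Let $\Pi$ be the orthogonal projector
onto TT tensors, and let $\Uu=\Pi r^2\Pi$. Lemma \ref{lem.curl} with $s=2$
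gives $\delta_\zeta Z=-i(\Uu\Cu+2\Cu^{-1})Z$ at $t=0$. By (\ref{eq.Om}),
\[
\Omega(h,\delta_\zeta h')=\tfrac12\,{\rm Re}\,\bigl(Z,(\Cu\Uu\Cu+2)Z'\bigr),
\]
and this equals $2Q_\zeta(h,h')$ by (\ref{eq.Qz}).

Next let $g$ be a Killing vector. The Lie derivative of a conserved current is
$\Lie_gJ^c=\partial_d(g^dJ^c-g^cJ^d)$, which has zero charge. Our currents are
built covariantly from $f^a$, $h_{ab}$ and $k_{ab}$ (note that
$c^a=-\frac14\Box f^a$). The Leibniz rule therefore gives
\begin{align}
\label{eq.cov}
Q_{[g,f]}(h,h')&=-Q_f(\delta_gh,h')-Q_f(h,\delta_gh'),\\
\Omega(\delta_gh,h')&=-\Omega(h,\delta_gh').\nonumber
\end{align}
If (\ref{eq.ham}) holds for $f$, it follows that
\[
2Q_{[g,f]}(h,h')=\Omega(h,\delta_g\delta_fh')-\Omega(h,\delta_f\delta_gh')
=\Omega(h,\delta_{[g,f]}h').
\]
So the vector fields satisfying (\ref{eq.ham}) form a subspace that contains
$\zeta$ and is stable under commutation with Killing vectors. Commutators with
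boosts produce the other special conformal generators. Commutators of these
with translations produce the dilatation and the Lorentz generators, and one
more commutator produces the translations. Hence (\ref{eq.ham}) holds for all
$f$.

Equation (\ref{eq.ham}) says that the differential of $Q_f$ at $h$ is
$\Omega(\,\cdot\,,\delta_fh)$, so $\delta_f$ is the Hamiltonian vector field of
$Q_f$. The Poisson bracket is
\[
\{Q_f,Q_g\}=\Omega(\delta_gh,\delta_fh)=2Q_f(h,\delta_gh)
=\Omega(h,\delta_f\delta_gh).
\]
It is antisymmetric in $f$ and $g$, so it equals
$\frac12\Omega(h,[\delta_f,\delta_g]h)=Q_{[f,g]}$.
\end{proof}

Statement (i) also has a local form, which needs no fall-off conditions. The
change of $J^c$ under (\ref{eq.gauge}) is conserved for arbitrary $\phi_a$ and
$\psi_a$, depends locally on them, and vanishes when they do. By Wald's theorem
on identically closed forms \cite{Wald}, it is the divergence of a locally
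constructed superpotential.

\section{Currents that are local in the metric}
\label{sec.local}

\subsection{The charges in generalized harmonic gauges}

Let $Q^\chi_f=\int J^0_\chi$ be the charge of \cite{Toth}, defined for
solutions that satisfy (\ref{eq.ghg}).

\begin{thrm}[Gauge dependence of $Q^\chi_\zeta$]
\label{th.gap}
Fix a point of the phase space, with TT field $Z$, and let $h_{ab}$ run over
its representatives that satisfy (\ref{eq.ghg}).
\begin{itemize}
\setlength\itemsep{0em}
\item[(i)] If $\chi=1$, the set of values of $Q^\chi_\zeta$ is the half-line
\begin{equation}
\label{eq.half}
\bigl(-\infty,\ Q_\zeta-\tfrac12(Z,Z)\bigr].
\end{equation}
The maximum is attained exactly when $h_{ab}$ differs from the TT
representative by $\partial_a\partial_b\alpha$ for some function $\alpha$.
\item[(ii)] If $\chi\neq1$, the set of values is $\mathbb R$. The value at the
TT representative is again $Q_\zeta-\frac12(Z,Z)$.
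\end{itemize}
\end{thrm}

\begin{proof}
Write $h_{ab}=h^{\rm TT}_{ab}+2\partial_{(a}\phi_{b)}$ and choose
$k_{ab}=k_{ab}^{\rm TT}-\tilde\Phi_{ab}$. Condition (\ref{eq.ghg}) becomes
\begin{equation}
\label{eq.res}
\Box\phi_b+(1-2\chi)\partial_b\partial_a\phi^a=0.
\end{equation}
Put $\Ef_i=\Phi_{0i}$ and $\Bf_i=\varepsilon_{ijl}\partial_j\phi_l$. Then
\[
h_{0i}=\Ef_i+2\partial_i\phi_0,\qquad
k_{ij}=k_{ij}^{\rm TT}-\varepsilon_{ijl}\Ef_l .
\]
In the integral of (\ref{eq.Th00}), the terms that mix the TT fields with
$\phi_a$ vanish. The $\phi_a$ part of the first term integrates to
$\int\Bf^2$, and the other two terms contribute $-\Ef^2$ and $2h_{0i}\Ef_i$.
Comparing (\ref{eq.J}) with (\ref{eq.Jchi}), we find
\begin{equation}
\label{eq.diff}
Q_\zeta-Q_\zeta^\chi=\tfrac12(Z,Z)
+\int\bigl(\Ef^2+\Bf^2+4\Ef_i\partial_i\phi_0\bigr)
+2(\chi-1)\int\Bigl(hh_{00}-\frac\chi2h^2\Bigr).
\end{equation}
By Theorem \ref{th.alg}, $Q_\zeta$ does not depend on $\phi_a$.

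If $\chi=1$, then (\ref{eq.res}) is Maxwell's equation
$\partial^a\Phi_{ab}=0$. In particular $\partial_i\Ef_i=0$, so the
$\phi_a$-dependent part of (\ref{eq.diff}) is $\int(\Ef^2+\Bf^2)$. This takes
every nonnegative value, and it vanishes exactly when $\phi_a$ is a gradient.
This proves (i).

If $\chi\ne1$, then (\ref{eq.res}) can be solved for arbitrary Cauchy data. To
do so, first solve $\Box y=0$ with the data
\[
y=\dot\phi_0-\partial_i\phi_i,\qquad
2(1-\chi)\dot y=\Delta\phi_0-\partial_i\dot\phi_i,
\]
and then solve $\Box\phi_b=(2\chi-1)\partial_by$. The difference
$\partial_a\phi^a-y$ satisfies the wave equation with zero data, so it
vanishes.

Now make two choices of data, for both of which $h=0$ at $t=0$. If the only
nonzero datum is a divergence-free $\phi_i$, the $\phi_a$-dependent part of
(\ref{eq.diff}) is $\int\Bf^2>0$. If the only nonzero datum is $\phi_0$, then
$\Ef_i=-\partial_i\phi_0$ and this part is
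$-3\int\partial_i\phi_0\partial_i\phi_0<0$. Rescaling the data gives every real
value.
\end{proof}

Thus in the gauge $F_a=0$, which contains the TT gauge, $Q^\chi_\zeta$ is
strictly smaller than the conformal generator for every solution that is not
pure gauge. Since the energy is $\frac14(Z,\Cu^2Z)$, the smallest possible gap
is twice the integral of the spectral energy density divided by the squared
frequency.

The failure is not special to $\zeta$. The identity (\ref{eq.cov}) also holds
for $Q_f^\chi$ on the solutions satisfying (\ref{eq.ghg}). The vectors $c^a$
for which $Q^\chi_f$ is invariant under the residual gauge transformations
therefore form a Lorentz invariant subspace. By Theorem \ref{th.gap} this
subspace is proper, so it is $\{0\}$.

\subsection{Necessity of an additional potential}

One might hope that another current local in $h_{ab}$, perhaps a noncovariant
one or one of higher order, gives the correct charge in TT gauge. This is
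impossible.

\begin{thrm}[No local density for $Q_\zeta$]
\label{th.nogo}
Let $\rho$ be a quadratic form in $h_{ab}$ and finitely many of its
derivatives. Its coefficients may be any smooth functions of $x^a$ that,
together with their derivatives, grow at most polynomially. Then
$\int_{t=0}\rho$ does not equal $Q_\zeta$ on all admissible TT solutions.
\end{thrm}

\begin{proof}
Suppose that it does, and consider the Cauchy data $h_{ij}=0$,
$\dot h_{ij}=\pi_{ij}$. By the wave equation, $\rho$ becomes a quadratic form
in $\pi_{ij}$ and its spatial derivatives. On the other hand,
$Z=i\Cu^{-1}\pi$, so
\[
Q_\zeta=\tfrac14(\pi,r^2\pi)+\tfrac12(\pi,\Cu^{-2}\pi).
\]
After integration by parts and polarization, we obtain a differential operator
$D$ on symmetric traceless tensors, with coefficients of the stated kind, such
that
\begin{equation}
\label{eq.D}
(\pi',D\pi)=(\pi',\Cu^{-2}\pi)
\end{equation}
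for all TT tensors $\pi,\pi'$ with components in $\mathcal S_0$.

On Fourier modes of helicity $\lambda$, the operator $\Cu$ has the eigenvalue
$\lambda|p|/2$. Hence the differential operator
\[
\mathsf Y=\tfrac13\Cu(4\Cu^2+\Delta)
\]
equals $\Cu^3\Pi$. It is symmetric, and $\dv\mathsf Y=0$. Put
$\pi'=\mathsf Y\xi$ in (\ref{eq.D}), with $\xi$ an arbitrary symmetric
traceless tensor in $\mathcal S_0$. It follows that the Schwartz function
$(\mathsf YD-\Cu)\pi$ is orthogonal to $\mathcal S_0$, so it vanishes. By Lemma
\ref{lem.div}, there is a differential operator $B$ from vectors to symmetric
traceless tensors with
\[
\mathsf YD-\Cu=B\dv .
\]
Take the divergence, and use $\dv\Cu=\frac12\curl\dv$. This gives
$(\dv B+\frac12\curl)\dv=0$. The symbol of $\dv$ is surjective for $p\neq0$,
so
\[
\dv B=-\tfrac12\curl .
\]
Apply this to a compactly supported vector field $v$, and integrate against a
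rotation field $R_i=\varepsilon_{ijl}a_jx^l$. The left hand side gives
$-\int\partial_{(i}R_{j)}(Bv)_{ij}=0$. The right hand side gives
$-\int a_iv_i$, which is nonzero for suitable $v$. This is a contradiction.
\end{proof}

The theorem applies a fortiori to every gauge that contains the TT gauge, and
so to all generalized harmonic gauges.

\section{Massless fields of arbitrary integer spin}
\label{sec.hs}

Let $s\ge2$ and $l=s-1$. This section is independent of the formula for
$\Theta^{cd}$. For $s=2$ it gives a second derivation of the charges $Q_f$.

\subsection{The frame and the dual frame}

Write twistor space as $\mathbb T=\mathbb C^2\otimes\mathbb C^2$, with Pauli
matrices $\tau_i$ and $\sigma_i$ on the two factors and with the Hermitian form
$\tau_1\otimes1$. Let $\tau_\pm=\frac12(\tau_1\pm i\tau_2)$. The conformal
algebra acts on $\mathbb T$ as $su(2,2)$ \cite{PR}, and the translations can be
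taken to be
\[
P_0=i\tau_-\otimes1,\qquad P_i=-i\tau_-\otimes\sigma_i .
\]
The algebra acts on $V={\rm Sym}^{2l}\,\mathbb T$ by derivations, which are
anti-self-adjoint for the induced Hermitian form $\langle\ ,\ \rangle$. Let
$V_j$ be the eigenspace of $\frac12\tau_3\otimes1$ with eigenvalue $j$. The
$P_a$ map $V_j$ to $V_{j-1}$. The space $V_0$ consists of the complex symmetric
traceless Lorentz tensors of rank $l$.

Put $\vartheta=dx^aP_a$. Products of forms are wedge products. Then
$\vartheta^2=0$, and for an $n$-form $\alpha$
\begin{equation}
\label{eq.adj}
d(\vartheta\alpha)=-\vartheta\,d\alpha,\qquad
\langle\vartheta\alpha,\beta\rangle=-(-1)^n\langle\alpha,\vartheta\beta\rangle .
\end{equation}

We use the frame-like formulation of the Fronsdal field \cite{Fr,Vas87}, in the
form recalled in Section 2 of \cite{SV}. It contains a real $V_0$-valued
one-form $e$ and a $V_1$-valued one-form $\omega$, and its field equations
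imply
\begin{equation}
\label{eq.fl}
de+{\rm Re}\,\vartheta\omega=0,\qquad \vartheta\,d\omega=0.
\end{equation}
The gauge transformations are
\[
\delta e=d\xi+{\rm Re}\,\vartheta\lambda,\qquad
\delta\omega=d\lambda+\vartheta\mu,
\]
where $\xi$ is real and $\xi,\lambda,\mu$ take values in $V_0,V_1,V_2$. The
Fronsdal field is the totally symmetric part of $e$. Together with the first
equation in (\ref{eq.fl}), it determines $e$ and $\omega$ up to the algebraic
transformations with parameters $\lambda$ and $\mu$.

By the second equation in (\ref{eq.fl}), $\vartheta\omega$ is closed. There is
therefore a real \emph{dual frame} $\tilde e$ with
$d\tilde e=-{\rm Im}\,\vartheta\omega$. The complex form $E=e+i\tilde e$
satisfies
\begin{equation}
\label{eq.E}
dE+\vartheta\omega=0 .
\end{equation}
It transforms as $\delta E=d\xi+\vartheta\lambda$, with $\xi$ now complex.

The phase space is described as in Section \ref{sec.lg}. Each class has a
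unique TT representative $h$, now of rank $s$, and (\ref{eq.Z}) holds with
$k=\Cu^{-1}\dot h$. The action is normalized so that its symplectic form is
(\ref{eq.Om}). The conformal algebra acts on the generalized Weyl tensor by
$\delta_f=\Lie_f-\frac{s-1}4\partial_af^a$ \cite{Pen}.

\subsection{The current and its charges}

A conformal Killing vector $f$ corresponds to a unique $su(2,2)$-valued
function
\[
T=T_-+T_0+T_+,\qquad dT+[\vartheta,T]=0,\qquad T_-=f^aP_a,
\]
where the three parts change $j$ by $-1$, $0$ and $1$ \cite{PR}. In components,
\begin{equation}
\label{eq.dT}
dT_+=0,\qquad dT_0=-[\vartheta,T_+],\qquad dT_-=-[\vartheta,T_0],\qquad
[\vartheta,T_-]=0.
\end{equation}
Define the $3$-form
\begin{equation}
\label{eq.Js}
\mathcal J=\langle\omega,T_-\vartheta\omega\rangle-\langle dE,T_0E\rangle
+\langle E,T_+\vartheta E\rangle .
\end{equation}

\begin{thrm}[Conformal currents for spin $s$]
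\label{th.hs}
The form $\mathcal J$ is closed on all solutions of (\ref{eq.E}). The charges
$Q_f=-\frac14\,{\rm Im}\int\mathcal J$ of admissible solutions have properties
(i) and (ii) of Theorem \ref{th.alg}, with $\tilde e$ in place of $k_{ab}$, and
\begin{equation}
\label{eq.Qs}
Q_\zeta=\tfrac14\int\bigl(r^2|\Cu Z|^2+s(s-1)|Z|^2\bigr).
\end{equation}
\end{thrm}

\begin{proof}
Let $G=dE=-\vartheta\omega$. Then $dG=0$, $\vartheta G=0$ and
$\vartheta\,d\omega=0$. By (\ref{eq.adj}) and (\ref{eq.dT}),
\begin{align*}
d\langle E,T_+\vartheta E\rangle&=\langle G,T_+\vartheta E\rangle,\\
d\langle G,T_0E\rangle&=\langle G,T_+\vartheta E\rangle+\langle G,T_0G\rangle,\\
d\langle\omega,T_-\vartheta\omega\rangle
&=\langle d\omega,\vartheta T_-\omega\rangle-\langle\omega,\vartheta T_0G\rangle
=\langle G,T_0G\rangle .
\end{align*}
Hence $d\mathcal J=0$. Property (i) follows by cutting off $\xi$, $\lambda$ and
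$\mu$ in time, as in the proof of Theorem \ref{th.alg}.

We evaluate $Q_\zeta$ in TT gauge. The subspace of $V$ with the highest
rotational spin is
\[
V^{\rm top}={\rm Sym}^{2l}\mathbb C^2\otimes{\rm Sym}^{2l}\mathbb C^2 .
\]
Identify $V_0^{\rm top}$ isometrically with the symmetric traceless spatial
tensors of rank $l$. Let $\Sp_i$ be the spin $l$ matrices on the second factor.
The elements of $V^{\rm top}$ are symmetric in each factor separately. The
compression of the derivation $\tau\otimes\sigma_i$ to $V^{\rm top}$ is
therefore $\tau\otimes\Sp_i/l$, where $\tau$ acts on the first factor as a
derivation. In particular, $P_i$ compresses to $-P_0\Sp_i/l$.

Let $Y=Y_idx^i$ be a $V^{\rm top}$-valued one-form that is symmetric and
traceless in all its $s$ spatial indices. Then
$\varepsilon_{ijm}\Sp_jY_m=-ilY_i$. Moreover, $\varepsilon_{ijm}P_jY_m$ has
total spin $s$, so it takes values in $V^{\rm top}$. With $*$ denoting the
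spatial Hodge star, it follows that
\begin{equation}
\label{eq.thY}
\vartheta Y=dt\,P_0Y+iP_0*Y .
\end{equation}
Take $E=Z_idx^i$, with the other $l$ indices of $Z$ suppressed. The map
$P_0:V_1^{\rm top}\to V_0^{\rm top}$ is bijective, so we can define $\omega$ by
$P_0\omega=i\Cu Z$. Since $dE=dt\,\dot Z+*\Cu Z$, equations (\ref{eq.Z}) and
(\ref{eq.thY}) show that (\ref{eq.E}) holds. This pair represents the given
point of the phase space.

With $X=t-x^i\sigma_i$, the function $T$ belonging to $\zeta$ is
\[
T=e^{-x^aP_a}(i\tau_+\otimes1)e^{x^aP_a}
=i\tau_-\otimes X^2-\tau_3\otimes X+i\tau_+\otimes1 .
\]
At $t=0$ we have $T_-=r^2P_0$, and the compression of $T_0$ to $V_0^{\rm top}$
is zero. On $V_0^{\rm top}$ we also have $T_+P_0=-\tau_+\tau_-=-l(l+1)$. By
(\ref{eq.thY}), the pullbacks of the three terms of (\ref{eq.Js}) to $t=0$ are
\[
-ir^2|\Cu Z|^2\,d^3x,\qquad 0,\qquad -il(l+1)|Z|^2\,d^3x .
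\]
This proves (\ref{eq.Qs}).

Lemma \ref{lem.curl} and (\ref{eq.Om}) now give (\ref{eq.ham}) for $f=\zeta$.
The form $\mathcal J$ is Poincar\'e covariant, so the rest of the proof of
Theorem \ref{th.alg}(ii) applies without change.
\end{proof}

Formula (\ref{eq.Qs}) with $s=1$ is the usual conformal energy of the Maxwell
field. The factor $s(s-1)$ explains why electrodynamics needs no analogue of
$\Theta^{cd}$.

\section{Summary}
\label{sec.sum}

The special conformal current of \cite{Toth} can be freed from its gauge
condition by replacing its $\chi$-dependent term with the tensor
(\ref{eq.Theta}). The energy-momentum tensor, the angular momentum tensor and
the dilatation current are not changed. The fifteen charges are then functions
on the physical phase space and realize $so(4,2)$. The same is achieved for
every integer spin $s\ge2$ by the $3$-form (\ref{eq.Js}), which contains only
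the frame, the dual frame and the first connection.

The change is not a trivial improvement term. It shifts the charge in TT gauge
by $\frac12\int(h_{ij}h_{ij}+k_{ij}k_{ij})$, and it cancels a gauge dependence
that makes the original charge unbounded below. No expression local in
$h_{ab}$ can take its place.

The conservation laws are local statements, valid wherever the dual potential
exists. The statements about charges have been proved for admissible fields,
which describe radiation in vacuum. Regions containing matter, where
$\tilde F_{abc}$ is not closed, have not been treated, nor have half-integer
spins.

\appendix

\section{The curl operator on symmetric traceless tensors}
\label{sec.app}

Let $p_i=-i\partial_i$, and let $\Sp_i$ be the spin matrices on symmetric
traceless spatial tensors of rank $s\ge1$. On each index, $\Sp\cdot a$ acts as
$v\mapsto i\,a\times v$. The symmetrized curl is $\Cu=\Sp\cdot p/s$. It has the
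eigenvalue $\lambda|p|/s$ on Fourier modes of helicity $\lambda$. The TT
tensors are those with $\lambda=\pm s$. The projector $\Pi$ onto them commutes
with $\Cu$ and with the total angular momentum $\mathsf J=x\times p+\Sp$. As
before, $\Uu=\Pi r^2\Pi$.

\begin{lem}
\label{lem.curl}
At $t=0$, the conformal transformation of the spin $s$ Weyl tensor generated by
$\zeta$ is
\begin{equation}
\label{eq.dZ}
\delta_\zeta Z=-i\bigl(\Uu\Cu+s(s-1)\Cu^{-1}\bigr)Z .
\end{equation}
\end{lem}

\begin{proof}
The self-dual components of a $2$-form $X_{ab}$ are
$v_i=\frac12\varepsilon_{ijm}X_{jm}+iX_{0i}$. Apply this map to each of the $s$
index pairs of the Weyl tensor of a TT field. Up to a constant, the result is
$(\Cu+i\partial_t)^sh=2^{s-1}\Cu^sZ$. Put $W=\Cu^sZ$.

At $t=0$ we have $\partial_a\zeta^a=0$, and the only nonzero derivatives of
$\zeta$ are $\partial_0\zeta^i=\partial_i\zeta^0=2x^i$. The Lie derivative of a
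$2$-form is therefore given by $\delta v=r^2\dot v-2i\,x\times v$. Since
$[\Cu,r^2]=-2i\,\Sp\cdot x/s$, we get
\[
\delta_\zeta W=r^2\dot W-2(\Sp\cdot x)W=-i\bigl(r^2\Cu+s[\Cu,r^2]\bigr)W .
\]
By conformal invariance of the field equation, $\delta_\zeta W$ is again TT.
Applying $\Pi$ gives
\begin{equation}
\label{eq.dW2}
\delta_\zeta W=-i\bigl(\Uu\Cu+s[\Cu,\Uu]\bigr)W .
\end{equation}

The commutation relations give
$[\Sp\cdot p,\Sp\cdot x]=-i\,\Sp\cdot\mathsf J$, and hence
$[\Cu,[\Cu,r^2]]=-2\,\Sp\cdot\mathsf J/s^2$. Let $\hat p=p/|p|$. The components
of $\Sp$ orthogonal to $\hat p$ change the helicity by one, so
$\Pi\Sp_i\Pi=\hat p_i(\Sp\cdot\hat p)\Pi$. Also
$\hat p\cdot\mathsf J=\hat p\cdot\Sp$. Thus $\Pi\,\Sp\cdot\mathsf J\,\Pi=s^2\Pi$,
which means that
\[
[\Cu,[\Cu,\Uu]]=-2\qquad\text{on TT tensors.}
\]
Induction on $n$ now gives
$\Cu^n\Uu=\Uu\Cu^n+n[\Cu,\Uu]\Cu^{n-1}-n(n-1)\Cu^{n-2}$. For $n=s$ this implies
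\[
\Cu^s\bigl(\Uu\Cu+s(s-1)\Cu^{-1}\bigr)=\bigl(\Uu\Cu+s[\Cu,\Uu]\bigr)\Cu^s ,
\]
so (\ref{eq.dW2}) is equivalent to (\ref{eq.dZ}).
\end{proof}

\begin{lem}
\label{lem.div}
Let $A$ be a linear differential operator of finite order with smooth
coefficients, acting on symmetric traceless tensors of rank $2$ on
$\mathbb R^3$. If $A$ annihilates all TT tensors with components in
$\mathcal S_0$, then $A=B\dv$ for a differential operator $B$ with smooth
coefficients.
\end{lem}

\begin{proof}
Fix a point $x$ and one output component of $A$. The full symbol is then a
symmetric traceless tensor $a_{ij}(p)$, polynomial in $p$. Testing $A$ on TT
fields whose Fourier transforms are supported near a real $p\ne0$ shows that
$a_{ij}(p)\pi_{ij}=0$ for every TT polarization $\pi_{ij}$ at $p$. Therefore
\[
a_{ij}=p_ib_j+p_jb_i-\tfrac23\delta_{ij}p_mb_m ,
\]
and contraction with $p_i$ and $p_ip_j$ shows that $b_i(p)$ is a rational
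function.

The linear map $b\mapsto a$ is injective for every complex $p\neq0$. Indeed,
$p_ib_j+p_jb_i$ has rank at most $2$, so it is a multiple of $\delta_{ij}$ only
if it vanishes, and then $b=0$. Using local holomorphic left inverses, we see
that $b_i$ has no pole in $\mathbb C^3\setminus\{0\}$. It is thus a polynomial.
Its coefficients depend linearly on those of $a_{ij}$, so they are smooth in
$x$. Finally, $a_{ij}\pi_{ij}=2b_jp_i\pi_{ij}$ for every symmetric traceless
$\pi_{ij}$, which is the required factorization.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{MT} G. Mack and I. Todorov, \emph{Irreducibility of the ladder
representations of $U(2,2)$ when restricted to the Poincar\'e subgroup},
J. Math. Phys. \textbf{10} (1969) 2078.

\bibitem{BH} E. Bessel-Hagen, \emph{\"Uber die Erhaltungss\"atze der
Elektrodynamik}, Math. Ann. \textbf{84} (1921) 258.

\bibitem{Pen} R. Penrose, \emph{Zero rest-mass fields including gravitation:
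asymptotic behaviour}, Proc. Roy. Soc. Lond. A \textbf{284} (1965) 159.

\bibitem{BBG} G. Barnich, X. Bekaert and M. Grigoriev, \emph{Notes on conformal
invariance of gauge fields}, J. Phys. A \textbf{48} (2015) 505402,
arXiv:1506.00595.

\bibitem{FHH} K. Farnsworth, K. Hinterbichler and O. Hul\'ik, \emph{Scale vs.\
conformal invariance at the IR fixed point of quantum gravity},
arXiv:2110.10160.

\bibitem{Toth} G. Z. T\'oth, \emph{Conserved currents associated with conformal
symmetry in linearized gravity}, arXiv:2609.39476.

\bibitem{Flores} H. Flores, \emph{Non-local conformal symmetry in Fronsdal
theory}, arXiv:1702.04277.

\bibitem{EPW} M. G. Eastwood, R. Penrose and R. O. Wells, \emph{Cohomology and
massless fields}, Commun. Math. Phys. \textbf{78} (1981) 305.

\bibitem{Vas07} M. A. Vasiliev, \emph{On conformal, $SL(4,R)$ and $Sp(8,R)$
symmetries of 4d massless fields}, arXiv:0707.1085.

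\bibitem{SV} P. A. Smirnov and M. A. Vasiliev, \emph{Gauge non-invariant
higher-spin currents in 4d Minkowski space}, arXiv:1312.6638.

\bibitem{West} P. West, \emph{$E_{11}$ and M theory}, Class. Quantum Grav.
\textbf{18} (2001) 4443.

\bibitem{BCH} N. Boulanger, S. Cnockaert and M. Henneaux, \emph{A note on
spin-$s$ duality}, JHEP \textbf{06} (2003) 060.

\bibitem{Barnett} S. M. Barnett, \emph{Maxwellian theory of gravitational waves
and their mechanical properties}, New J. Phys. \textbf{16} (2014) 023027.

\bibitem{AAB} S. Aghapour, L. Andersson and R. Bhattacharyya, \emph{Helicity
and spin conservation in Maxwell theory and linearized gravity},
arXiv:1812.03292.

\bibitem{TG} G. Z. T\'oth, \emph{Energy-momentum tensor and duality symmetry of
linearized gravity in the Fierz formalism}, arXiv:2108.02124.

\bibitem{AT} S. C. Anco and D. The, \emph{Symmetries, conservation laws, and
cohomology of Maxwell's equations using potentials}, Acta Appl. Math.
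\textbf{89} (2005) 1.

\bibitem{FH} \'E. \'E. Flanagan and S. A. Hughes, \emph{The basics of
gravitational wave theory}, New J. Phys. \textbf{7} (2005) 204.

\bibitem{Wald} R. M. Wald, \emph{On identically closed forms locally
constructed from a field}, J. Math. Phys. \textbf{31} (1990) 2378.

\bibitem{PR} R. Penrose and W. Rindler, \emph{Spinors and Space-Time}, Vol.~2,
Cambridge University Press, 1986.

\bibitem{Fr} C. Fronsdal, \emph{Massless fields with integer spin}, Phys. Rev.
D \textbf{18} (1978) 3624.

\bibitem{Vas87} M. A. Vasiliev, \emph{Free massless fields of arbitrary spin in
the de Sitter space and initial data for a higher spin superalgebra},
Fortsch. Phys. \textbf{35} (1987) 741.

\end{thebibliography}

\end{document}
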